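\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Minimizing hypersurfaces and Ricci curvature]{The sharp isoperimetric inequality for area-minimizing hypersurfaces fails under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendle proved that a compact minimal hypersurface $\Sigma^n$ in a complete manifold of nonnegative sectional curvature and asymptotic volume ratio $\theta$ satisfies
\[
|\partial\Sigma|\ge n\,|B^n|^{\frac1n}\,\theta^{\frac1n}\,|\Sigma|^{\frac{n-1}n}.
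\]
We show that for every $n\ge6$ this inequality is false under nonnegative Ricci curvature, even for area-minimizing hypersurfaces. Our examples are totally geodesic balls which are $1$-Lipschitz retracts of the ambient manifold. Hence the Michael--Simon inequality and the filling inequality for cycles of codimension two both fail with this constant. The construction resolves a cone singularity of codimension two in a way that reduces the volume of the singular stratum by almost the ratio of the cone angle to $2\pi$.
\end{abstract}

\subjclass[2020]{Primary 53C21; Secondary 53C42, 49Q20}
\maketitle

\section{Introduction}

Let $(M^{n+1},g)$ be a complete noncompact manifold of nonnegative Ricci curvature. Its asymptotic volume ratio is
\[
\theta=\lim_{r\to\infty}\frac{|B_r(o)|}{|B^{n+1}|\,r^{n+1}}\in[0,1],
\]
where $B^m$ is the Euclidean unit ball of dimension $m$. Extending his Euclidean theorem \cite{B1}, Brendle obtained the following sharp form of the inequality of Allard \cite{All} and Michael--Simon \cite{MS}.

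\medskip
\noindent{\bf Theorem A.} \cite{B2} {\it Suppose that $M^{n+1}$ has nonnegative sectional curvature. If $\Sigma$ is a compact hypersurface with mean curvature $H$ and $u$ is a positive smooth function on $\Sigma$, then
\begin{equation}\label{MS}
\int_\Sigma\sqrt{|\n u|^2+u^2H^2}+\int_{\partial\Sigma}u\ \ge\ n\,|B^n|^{\frac1n}\theta^{\frac1n}\Big(\int_\Sigma u^{\frac n{n-1}}\Big)^{\frac{n-1}n}.
\end{equation}
In particular, if $\Sigma$ is minimal, then
\begin{equation}\label{iso}
|\partial\Sigma|\ge n\,|B^n|^{\frac1n}\,\theta^{\frac1n}\,|\Sigma|^{\frac{n-1}n}.
\end{equation}}

\medskip
For area-minimizing $\Sigma$, inequality \eqref{iso} is a filling inequality for cycles of codimension two. In Euclidean space it goes back to Almgren \cite{Alm}. For cycles of codimension one, only the Ricci curvature matters.

\medskip
\noindent{\bf Theorem B.} \cite{B2} {\it Suppose that $M^{n+1}$ has nonnegative Ricci curvature. Then every compact smooth domain $D\subset M$ satisfies
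\[
|\partial D|\ge (n+1)\,|B^{n+1}|^{\frac1{n+1}}\,\theta^{\frac1{n+1}}\,|D|^{\frac n{n+1}}.
\]}

\medskip
See also Agostiniani--Fogagnolo--Mazzieri \cite{AFM}, Fogagnolo--Mazzieri \cite{FM} and Balogh--Krist\'aly \cite{BK}. Comparing the two theorems raises a question: {\it does Theorem A hold under the hypothesis of Theorem B, at least for area-minimizing hypersurfaces?}

In higher codimension nothing of this kind can hold in general, since the Ricci-flat Eguchi--Hanson space \cite{EH} has $\theta=1/2$ and contains a closed minimal surface. For hypersurfaces this obstruction is absent, because the Willmore inequality of \cite{AFM} excludes closed minimal boundaries when $\theta>0$. There has been steady progress on the positive side. Ma--Wu \cite{MW}, Wang \cite{W} and Kwong--Lee--Ricci \cite{KLR} replaced sectional curvature in Brendle's theorem by intermediate Ricci curvatures, and Deng \cite{D} recently proved an $L^2$ Michael--Simon inequality under nonnegative Ricci curvature.

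We answer the question negatively in all ambient dimensions $n+1\ge7$.

\begin{thm}\label{main1}
For every $n\ge6$ there are a complete smooth metric on $\R^{n+1}$ with $\Ric\ge0$ and $\theta>0$, and an embedded totally geodesic closed $n$-ball $\Sigma$, such that
\[
|\partial\Sigma|< n\,|B^n|^{\frac1n}\,\theta^{\frac1n}\,|\Sigma|^{\frac{n-1}n}.
\]
Moreover, $\Sigma$ has the least mass among all compactly supported integral currents with boundary $\partial\Sigma$.
\end{thm}

Taking $u=1$, we see that \eqref{MS} fails as well. Our method does not decide the cases $2\le n\le5$. Nor does it exclude an $L^1$ inequality with a smaller constant.

Theorem \ref{main1} is a consequence of a quantitative statement. Set
\[
\I(\Sigma):=\frac{|\partial\Sigma|^n}{n^n\,|B^n|\,|\Sigma|^{n-1}},
\]
so that \eqref{iso} reads $\I(\Sigma)\ge\theta$. For $0\le\tau<\pi/2$ define
\begin{equation}\label{rho}
\rho_n(\tau):=\Big(1-\frac\tau\pi\Big)^n\
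\frac{\int_0^{\pi/2}\sin^{n-1}t\,dt}{\int_0^{\pi/2-\tau}\sin^{n-1}t\,dt}.
\end{equation}

\begin{thm}\label{main2}
Let $n\ge3$, $\tau\in(0,\pi/2)$ and $\eta>0$. There are a complete smooth metric on $M=\R^{n+1}$ with $\Ric\ge0$ and $\theta>0$, an embedded totally geodesic closed $n$-ball $\Sigma\subset M$ and a $1$-Lipschitz retraction $M\to\Sigma$, such that
\[
\I(\Sigma)\le(\rho_n(\tau)+\eta)\,\theta .
\]
\end{thm}

We will see that $\rho_n(\tau)<1$ for small $\tau>0$ when $n\ge6$, and that $\inf_\tau\rho_n(\tau)$ decays exponentially in $n$. In particular \eqref{iso} is not even asymptotically correct under nonnegative Ricci curvature: for large $n$ it remains false after its right-hand side is multiplied by $0.95$.

Our metrics are warped products of a surface with a small sphere. Shrinking a spherical fibre so that its own curvature dominates the vertical Ricci curvature is a classical device; see Nabonnand \cite{N} and Sha--Yang \cite{SY}, and Lott \cite{L} for the relation with the Bakry--\'Emery tensor. The main point here is Lemma \ref{cap}. It resolves a cone point of angle $2\beta$ in the base while multiplying the volume of the fibre over that point by any factor in $(\beta/\pi,1)$. The resolution is modelled on a slowly varying Kasner-type metric. We place $\partial\Sigma$ over the resolved point.

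Section 2 describes a singular model and the function $\rho_n$. In Section 3 we resolve the cone point, and in Section 4 we construct the metric and estimate its curvature. Section 5 treats the volume growth and the minimizing property. The main theorems are proved in Section 6, and Section 7 lists some remaining problems.

\section{Warped products and a singular model}

Throughout the paper $k=n-1\ge2$. Let $(Y,\gamma)$ be a surface with Gauss curvature $K$, and let $w$ be a positive function on $Y$. We recall the Ricci tensor of $g=\gamma+w^2g_{\Sp^k}$; see \cite[Proposition 9.106]{Be}. Its mixed components vanish. On horizontal vectors, and on a unit vertical vector $V$, it is given by
\begin{equation}\label{ric}
\Ric|_{TY}=K\gamma-\frac kw\n^2w,\qquad
\Ric(V,V)=\frac{(k-1)(1-|\n w|^2)-w\Delta w}{w^2}.
\end{equation}

The following picture motivates the construction and is not used in the proofs. Consider the convex set
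\[
\{(y,z)\in\R^n\times\R:\ z\ge\tan\tau\,(|y|-1)_+\}
\]
and double it along its boundary. The result is a singular space of nonnegative curvature. Its asymptotic volume ratio is the reciprocal of the quotient of integrals in \eqref{rho}. The bottom face is a flat unit ball, so it has $\I=1$, and its boundary lies on an edge of cone angle $2(\pi-\tau)$. If the edge is resolved so that its volume is multiplied by $1-\tau/\pi$, then $\I$ drops to $(1-\tau/\pi)^n$. Such a resolution has negative Ricci curvature along the edge. This is repaired by shrinking all the spheres $\{|y|=\mathrm{const},\ z=\mathrm{const}\}$ by a common factor, which does not change $\I/\theta$.

The next lemma compares the two effects.

\begin{lem}\label{num}
If $n\ge6$, then $\rho_n(\tau)<1$ for all sufficiently small $\tau>0$. Moreover, for every $n\ge3$,
\[
\rho_n(\pi/10)<\frac{n\pi}2\Big(\frac{18}{19}\Big)^n.
\]
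\end{lem}

\begin{proof}
Let $J_m=\int_0^{\pi/2}\sin^mt\,dt$. We have $\rho_n(0)=1$, and Wallis' identity $nJ_{n-1}J_n=\pi/2$ gives
\[
\rho_n'(0)=-\frac n\pi+\frac1{J_{n-1}}=\frac n\pi\,(2J_n-1).
\]
The sequence $J_n$ is decreasing and $J_6=5\pi/32<1/2$. This proves the first claim. For the second, use $J_{n-1}\le\pi/2$, the bound
\[
\int_0^{\pi/2-\tau}\sin^{n-1}t\,dt\ge\int_0^{\pi/2-\tau}\sin^{n-1}t\cos t\,dt=\frac{\cos^n\tau}n,
\]
and $\cos(\pi/10)>19/20$.
\end{proof}

From now on we fix $\tau\in(0,\pi/2)$ and put
\[
\beta=\pi-\tau,\qquad Q=\frac\pi\beta>1,\qquad \T=\R/2\beta\Z .
\]
We represent points of $\T$ by $t\in[-\beta,\beta]$. Let $f_0$ be the Lipschitz function on $\T$ given by $f_0(t)=-\cos t$ for $|t|\le\beta$. Its corner at $t=\beta$ corresponds to the lateral face of the model. We first smooth this corner.

\begin{lem}\label{ang}
The function $f_0$ is a uniform limit of smooth even functions $f$ on $\T$ which satisfy $|f|\le2$ and
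\begin{equation}\label{f}
f''+f\le0,\qquad f(t)=-\cos t\ \text{ for }|t|\le\tfrac\pi2,\qquad f(t)\ge0\ \text{ for }\tfrac\pi2\le|t|\le\beta .
\end{equation}
\end{lem}

\begin{proof}
As distributions on $\T$, we have $f_0''+f_0=-2\sin\beta\,\delta_\beta\le0$. Let $0<r<(\beta-\pi/2)/2$, and let $\zeta_r\ge0$ be an even mollifier supported in $(-r,r)$. Put
\[
c_r=\int\zeta_r(t)\cos t\,dt\in(1/2,1],\qquad f=c_r^{-1}\,f_0*\zeta_r .
\]
Then $f$ is smooth and even, $|f|\le2$ and $f''+f\le0$. For $|t|\le\beta-r$ we have $f(t)=-\cos t$. For $\beta-r\le|t|\le\beta$ we have $f(t)>0$, because $f_0>0$ on the $r$-neighbourhood of this arc. Finally, $f\to f_0$ uniformly as $r\to0$.
\end{proof}

Note that \eqref{f} implies $f\ge f(0)=-1$.

\section{A perturbed cone and its weight}

We consider metrics on $(0,\infty)\times\T$ of the form
\begin{equation}\label{gamma}
\gamma=\frac{dx^2}{q(x)^2}+x^2dt^2,\qquad q>0.
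\end{equation}
The choice $q\equiv1$ gives the flat cone of angle $2\beta$. In the orthonormal frame $e_1=q\partial_x$, $e_2=x^{-1}\partial_t$ we have
\begin{equation}\label{K}
e_1x=q,\qquad e_1q=-Kx .
\end{equation}
The Hessians of a radial function $\Phi(x)$ and of the function $xf(t)$ are diagonal in this frame:
\begin{align}
\n^2\Phi&=\operatorname{diag}\Big(e_1e_1\Phi,\ \frac qx\,e_1\Phi\Big),\label{hess1}\\
\n^2(xf)&=\operatorname{diag}\Big(-Kxf,\ \frac{(f''+f)+(q^2-1)f}x\Big).\label{hess2}
\end{align}

\begin{lem}\label{cap}
Let $\lambda\in(1/Q,1)$. There are a metric \eqref{gamma} which extends smoothly over a point $p=\{x=0\}$ to a complete surface $S\cong\R^2$, a smooth radial function $\Phi:S\to[\lambda^{1/k},1]$ and a number $x_1\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] $q=1$ on $\{x\ge1\}$, and $K>0$ on $\{x<1\}$.
\item[(ii)] $\Phi^k=\lambda$ near $p$, and $\Phi=1$ on $\{x\ge x_1\}$.
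\item[(iii)] $K\Phi\,\gamma-k\n^2\Phi$ is positive definite on $\{x<1\}$.
\item[(iv)] $0\le q^2-1\le2Kx^2$ on $\{x_1\le x\le1\}$.
\end{itemize}
\end{lem}

\begin{proof}
We will take $\Phi$ to be a function of $q$. Choose $1<q_1<q_2<Q$ with $q_2/q_1>1/\lambda$. There is a smooth function $m$, compactly supported in $(q_1,q_2)$, with
\[
0\le m<1,\qquad\int_{q_1}^{q_2}m(v)\,\frac{dv}v=\log\frac1\lambda .
\]
For $q\in[1,Q]$ define
\[
h(q)=\exp\Big(-\frac1k\int_1^qm(v)\,\frac{dv}v\Big).
\]
Then $h=1$ on $[1,q_1]$, $h^k=\lambda$ on $[q_2,Q]$, and
\begin{equation}\label{h}
-kq\,h'=mh\ge0 .
\end{equation}
Fix $\e>0$ so small that $k\e\max|h''|<\min h$.

Next choose $s_1\in(0,1)$ with $1+e^{-1/s_1}<q_1^2$. Let $G:\R\to[1,Q^2)$ be a smooth function with $G'<0$ on $(-\infty,0)$ such that
\begin{itemize}
\item[(a)] $G(s)=1$ for $s\ge0$, and $G(s)=1+e^{1/s}$ for $-s_1\le s<0$;
\item[(b)] $G'(s)=-2\e$ whenever $q_1^2\le G(s)\le q_2^2$;
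\item[(c)] $G(s)=Q^2-e^{2s}$ for all sufficiently negative $s$.
\end{itemize}
Such a function exists, since these conditions prescribe decreasing pieces with disjoint ranges in the correct order. Set
\[
q(x)=\sqrt{G(\log x)},\qquad \Phi=h(q),\qquad x_1=e^{-s_1}.
\]

For small $x$, put $y=x/Q$ and $\vartheta=Qt\in\R/2\pi\Z$. By (c),
\[
\gamma=\frac{dy^2}{1-y^2}+y^2d\vartheta^2,
\]
which is the metric of the unit sphere near a pole. Thus $\gamma$ extends smoothly over $p$. By \eqref{K},
\[
K=-\frac{G'(\log x)}{2x^2}.
\]
Properties (i) and (ii) follow. On $[-s_1,0]$ we have $G-1=s^2|G'|\le|G'|$, which gives (iv).

It remains to prove (iii). At points where $q\notin(q_1,q_2)$, the function $\Phi$ is locally constant, and (iii) follows from $K>0$. On the region where $q\in(q_1,q_2)$, we have $K=\e/x^2$ and $e_1q=-\e/x$. Hence
\[
e_1\Phi=-\frac{\e h'}x,\qquad
e_1e_1\Phi=\frac{\e^2h''+\e q h'}{x^2}\le K\e h'' .
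\]
By \eqref{hess1} and \eqref{h}, the two eigenvalues of $K\Phi\gamma-k\n^2\Phi$ are
\[
Kh-k\,e_1e_1\Phi\ge K(h-k\e h'')>0
\]
and
\[
Kh-\frac{kq}x\,e_1\Phi=K(h+kqh')=Kh(1-m)>0 .
\]
This proves (iii).
\end{proof}

\begin{rem}
The restriction $\lambda>1/Q=\beta/\pi$ is natural. By \eqref{K} and \eqref{hess1}, the second eigenvalue in (iii) is nonnegative exactly when $q\Phi^k$ is nonincreasing in $x$. This quantity equals $Q\lambda$ at $p$ and equals $1$ for $x\ge1$.
\end{rem}

\section{Curvature estimates}

Fix $f$ as in Lemma \ref{ang}, and fix $\lambda$, $(S,\gamma)$ and $\Phi$ as in Lemma \ref{cap}. Let $\chi(x)$ be a smooth function with values in $[0,1]$ which vanishes near $x=0$ and equals $1$ for $x\ge x_1$. For a large constant $L$ we define a smooth function on $S$ by
\begin{equation}\label{phi}
\varphi=L\Phi+\chi(x)\,x f(t).
\end{equation}

\begin{pro}\label{base}
If $L$ is sufficiently large, then $\varphi>1$ on $\{x\le1\}$ and
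\begin{equation}\label{hor}
K\varphi\,\gamma-k\n^2\varphi\ge0\quad\text{on }S.
\end{equation}
Moreover, $\n^2\varphi\le0$ on $\{x\ge1\}$, and $|\n\varphi|$ is bounded on $S$.
\end{pro}

\begin{proof}
On $\{x\le1\}$ we have $\varphi\ge L\lambda^{1/k}-2$, which exceeds $1$ for large $L$. We check \eqref{hor} on three regions.

On the compact set $\{x\le x_1\}$, the left-hand side of \eqref{hor} is the sum of $L(K\Phi\gamma-k\n^2\Phi)$ and a smooth tensor independent of $L$. By Lemma \ref{cap} (iii), it is positive definite for large $L$.

On $\{x_1\le x\le1\}$ we have $\varphi=L+xf$. By \eqref{f}, \eqref{hess2}, Lemma \ref{cap} (iv) and $|f|\le2$,
\[
\n^2\varphi\le\operatorname{diag}(2Kx,\,4Kx)\le4K\gamma .
\]
Since $\varphi\ge L-2$ there, \eqref{hor} holds as soon as $L\ge4k+2$.

On $\{x\ge1\}$ we have $K=0$, $q=1$ and $\varphi=L+xf$. Hence $\n^2\varphi\le0$ by \eqref{f} and \eqref{hess2}, and \eqref{hor} follows. In this region $|\n\varphi|^2=f^2+f'^2$, which proves the last assertion.
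\end{proof}

Fix such an $L>2$, and let
\[
Y=\{\varphi\ge0\}\subset S .
\]
We describe $Y$ near its boundary. If $x\ge1$ and $|t|\ge\pi/2$, then $\varphi\ge L$. On the sector $\{x\ge1,\ |t|<\pi/2\}$, the functions $x\cos t$ and $z=x\sin t$ are Euclidean coordinates, and $\varphi=L-x\cos t$. Therefore $Y$ is obtained from $S$ by removing an open Euclidean half-plane, and $(\varphi,z)$ maps the set $\{0\le\varphi\le1\}$ isometrically onto the flat strip $[0,1]\times\R$. In particular, $Y$ is diffeomorphic to a closed half-plane.

For $a\in(0,1)$, choose a smooth concave function $W:[0,\infty)\to[0,\infty)$ such that $W(r)=r$ near $r=0$ and $W'(r)=a$ for $r\ge a$. Then $a\le W'\le1$, and so
\begin{equation}\label{W}
W(r)\ge ar\ \text{ for all } r,\qquad W(r)=a(r+b)\ \text{ for } r\ge a,
\end{equation}
with a constant $b\in[0,1]$. Let $M$ be the quotient of $Y\times\Sp^k$ in which each sphere over $\partial Y$ is collapsed to a point. We equip $M$ with the metric
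\begin{equation}\label{g}
g=\gamma+w^2g_{\Sp^k},\qquad w=W(\varphi).
\end{equation}

\begin{pro}\label{total}
The space $(M,g)$ is a complete smooth Riemannian manifold diffeomorphic to $\R^{n+1}$. If $a$ is sufficiently small, then $\Ric\ge0$.
\end{pro}

\begin{proof}
Over the strip $\{0\le\varphi\le1\}$, with $r=\varphi$,
\[
g=dz^2+dr^2+W(r)^2g_{\Sp^k}.
\]
Near $r=0$ this is the flat metric of $\R\times\R^{k+1}$, so $g$ is smooth. Since $Y$ is a half-plane, $M$ is diffeomorphic to $\R^{k+2}=\R^{n+1}$. The projection $M\to S$ is proper and $1$-Lipschitz, so $g$ is complete.

Over the strip we have $K=0$, $\n^2w=W''dr^2\le0$ and $|\n w|\le1$. Thus $\Ric\ge0$ there by \eqref{ric}.

Over $\{\varphi\ge1\}$ we have $w=a(\varphi+b)$. Since $K\ge0$ and $b\ge0$, \eqref{hor} gives
\[
Kw\gamma-k\n^2w=a\,(K\varphi\gamma-k\n^2\varphi)+abK\gamma\ge0 .
\]
So the horizontal Ricci curvature is nonnegative. For a unit vertical vector $V$,
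\[
w^2\Ric(V,V)=(k-1)-a^2\big((k-1)|\n\varphi|^2+(\varphi+b)\Delta\varphi\big).
\]
By Proposition \ref{base}, $|\n\varphi|$ is bounded and $\Delta\varphi\le0$ outside a compact set. Hence the expression multiplying $a^2$ is bounded above independently of $a$. As $k\ge2$, we obtain $\Ric(V,V)>0$ for small $a$.
\end{proof}

\section{Volume growth and minimality}

We fix $a$ as in Proposition \ref{total}. The point $(x,t)=(L,0)$ lies on $\partial Y$. Let $o\in M$ be the single point over it.

\begin{pro}\label{avr}
The asymptotic volume ratio of $(M,g)$ is
\[
\theta=a^k\,\frac{\int_\T f_+^k\,dt}{\int_0^\pi\sin^kt\,dt},\qquad f_+=\max\{f,0\}.
\]
\end{pro}

\begin{proof}
The fibre through $o$ is a point. So the distance from $o$ to a point of $M$ equals the intrinsic distance in $Y$ between their projections.

We claim that this distance is $x+O(1)$. The lower bound holds because $\max\{x,1\}$ is $1$-Lipschitz. For the upper bound, let $(x,t)\in Y$ with $x\ge1$. The function $\varphi$ is affine on the radial segment from $(1,t)$ to $(x,t)$ and nonnegative at its ends. Hence this segment, of length $x-1$, lies in $Y$, and the claim follows.

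The set $Y$ contains every point with $x\ge1$ and $f(t)\ge0$. At points of $Y$ with $x\ge1$ and $f(t)<0$ we have $0\le\varphi\le L$. By \eqref{W}, it follows that $w=a\,xf_+(t)+O(1)$ on $Y$. Consequently, as $r\to\infty$,
\begin{align*}
|B_r(o)|&=|\Sp^k|\int_\T\int_0^r(a\,xf_+)^k\,x\,dx\,dt+O(r^n)\\
&=\frac{|\Sp^k|\,a^k\,r^{n+1}}{n+1}\int_\T f_+^k\,dt+O(r^n).
\end{align*}
Since $(n+1)|B^{n+1}|=|\Sp^n|=|\Sp^k|\int_0^\pi\sin^kt\,dt$, the formula follows.
\end{proof}

Let $\Sigma\subset M$ be the preimage of the segment $\{t=0,\ 0\le x\le L\}$, which runs from $p$ to $\partial Y$ and meets $\partial Y$ orthogonally. It is a smoothly embedded closed $n$-ball with centre $o$, and $\partial\Sigma$ is the fibre over $p$.

\begin{pro}\label{min}
The hypersurface $\Sigma$ is totally geodesic, and there is a $1$-Lipschitz retraction $P:M\to\Sigma$. Moreover,
\begin{equation}\label{ratio}
\I(\Sigma)\le a^k\Big(\frac{L\lambda^{1/k}+1}{L-1}\Big)^{kn}.
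\end{equation}
\end{pro}

\begin{proof}
As $f$ is even, $t\mapsto-t$ induces an isometry of $M$. Its fixed point set is a hypersurface containing $\Sigma$, so $\Sigma$ is totally geodesic.

Since $f\ge f(0)$ and $\chi\ge0$, we have
\begin{equation}\label{comp}
\varphi(x,t)\ge\varphi(x,0)>0\qquad\text{for }0\le x<L .
\end{equation}
For $\omega\in\Sp^k$ define
\[
P(x,t,\omega)=\begin{cases}(x,0,\omega),&x<L,\\ o,&x\ge L.\end{cases}
\]
By \eqref{comp}, every collapsed fibre lies in $\{x\ge L\}$, so $P$ is well defined. It is continuous because $w(x,0)\to0$ as $x\to L$, and it is the identity on $\Sigma$. On $\{0<x<L\}$, \eqref{comp} and the monotonicity of $W$ give
\[
P^*g=\frac{dx^2}{q^2}+w(x,0)^2g_{\Sp^k}\le g .
\]
The fibre over $p$ has codimension two, so by continuity $P$ is locally $1$-Lipschitz on all of $\{x<L\}$. It is constant on the complement. Hence $P$ does not increase the length of any curve, and it is $1$-Lipschitz.

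Finally we estimate the two volumes. We have $\varphi(p)=L\lambda^{1/k}$, and $\varphi(x,0)=L-x$ for $1\le x\le L$. By \eqref{W},
\[
|\partial\Sigma|\le|\Sp^k|\,a^k(L\lambda^{1/k}+1)^k
\]
and
\[
|\Sigma|\ge|\Sp^k|\,a^k\int_1^L(L-x)^k\,dx=\frac{|\Sp^k|\,a^k(L-1)^n}n .
\]
Together with $|\Sp^k|=n|B^n|$, these inequalities give \eqref{ratio}.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
The parameters are chosen in the order $f$, $\lambda$, $L$, $a$. Propositions \ref{total}, \ref{avr} and \ref{min} provide $(M,g)$, $\Sigma$ and the retraction, with $\theta>0$ and
\begin{equation}\label{final}
\frac{\I(\Sigma)}\theta\le\Big(\frac{L\lambda^{1/k}+1}{L-1}\Big)^{kn}\,
\frac{\int_0^\pi\sin^kt\,dt}{\int_\T f_+^k\,dt}.
\end{equation}
The right-hand side does not depend on $a$. For fixed $f$ and $\lambda$ we may take $L$ arbitrarily large, and the first factor then tends to $\lambda^n$. The number $\lambda$ can be taken arbitrarily close to $1/Q=1-\tau/\pi$. By Lemma \ref{ang}, the integral $\int_\T f_+^k\,dt$ can be made arbitrarily close to
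\[
\int_\T(f_0)_+^k\,dt=2\int_0^{\pi/2-\tau}\sin^kt\,dt .
\]
Thus the right-hand side of \eqref{final} can be made smaller than $\rho_n(\tau)+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $n\ge6$. By Lemma \ref{num} there are $\tau$ and $\eta>0$ with $\rho_n(\tau)+\eta<1$. Theorem \ref{main2} then gives an example with $\I(\Sigma)<\theta$, which is the required inequality.

Orient $\Sigma$, and let $T$ be a compactly supported integral $n$-current with $\partial T=\partial[\Sigma]$. Since $P$ fixes $\partial\Sigma$, the current $P_\#T-[\Sigma]$ is an $n$-cycle supported in the $n$-ball $\Sigma$. It vanishes by the constancy theorem \cite{Si}. As $P$ is $1$-Lipschitz,
\[
|\Sigma|=\mathbf M(P_\#T)\le\mathbf M(T). \qedhere
\]
\end{proof}

\begin{rem}
By Lemma \ref{num}, $\limsup_{n\to\infty}\rho_n(\pi/10)^{1/n}\le18/19<0.95$. This proves the assertion made after Theorem \ref{main2}.
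\end{rem}

\begin{rem}
On $\{x\ge1\}$ we have $K=0$, $\n^2w\le0$ and, for small $a$, $|\n w|\le1$. So $g$ has nonnegative sectional curvature there. The remaining set $\{x<1\}$ is a tube around $\partial\Sigma$ whose width is independent of $L$, while the radius of $\Sigma$ is at least $L-1$. After rescaling $\Sigma$ to have radius one, the hypothesis of Theorem A is therefore violated only in an arbitrarily thin neighbourhood of $\partial\Sigma$.
\end{rem}

\section{Problems}

Since $J_5=8/15>1/2$, the derivative $\rho_n'(0)$ is positive for $n\le5$. For $n=2$ there is a further obstacle: the fibre is a circle, so it has no curvature of its own to absorb the positive part of $\Delta w$ in \eqref{ric}.

\medskip
\noindent{\it Problem 1.} {\it Does \eqref{iso} hold under nonnegative Ricci curvature for $2\le n\le5$, at least for area-minimizing hypersurfaces?}

\medskip
Let $c_n$ be the infimum of $\I(\Sigma)/\theta$ over all compact area-minimizing hypersurfaces $\Sigma$ in complete $(n+1)$-manifolds with $\Ric\ge0$ and $\theta>0$. Theorem \ref{main2} shows that $c_n\le\inf_\tau\rho_n(\tau)$ for $n\ge3$.

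\medskip
\noindent{\it Problem 2.} {\it Is $c_n$ positive? If so, how does $c_n^{1/n}$ behave as $n\to\infty$?}

\medskip
Our construction requires the parameter $a$, and hence $\theta$, to be small.

\medskip
\noindent{\it Problem 3.} {\it In a fixed dimension, can an area-minimizing hypersurface violate \eqref{iso} with $\theta$ arbitrarily close to $1$?}

\end{document}
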